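# Smoothness in mixed characteristic (0,2) of hermitian orthogonal Shimura varieties of PEL type, via the Poincaré bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G,\mathcal X)$ be a Shimura pair of PEL type (D), with hyperspecial level at $2$. For $G_{\mathbf Z_2}$ a split $\mathbf{GSO}_{2n}$ group scheme, Vasiu proved that the closure of the Shimura variety in Mumford's moduli scheme is regular and formally smooth, and he determined the symplectic modules attached to its points of characteristic $2$. We reprove both statements by counting tangent vectors. The count rests on one Čech computation with the Poincaré bundle. The proof of smoothness uses neither $2$-divisible groups nor crystalline cohomology, and no splitting hypothesis is needed.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $2$, $W(k)$ is its Witt ring with Frobenius $\sigma$, and $\mathbf F\subseteq k$ is the algebraic closure of $\mathbf F_2$. Duals of abelian schemes and of their homomorphisms carry the superscript ${\rm t}$.

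Let $X$ be an abelian variety over a field $K$, and put $N_X:=H^1(X,\mathcal O_X)^\vee$. A deformation of $X$ over the dual numbers $K[\varepsilon]$ is classified by its *Kodaira–Spencer class*
$$\kappa\in H^1(X,\mathcal O_X)\otimes_K{\rm Lie}(X)={\rm Hom}_K(N_X,{\rm Lie}(X)).$$
A homomorphism $\beta:X\to X^{\rm t}$ has a differential $d\beta:{\rm Lie}(X)\to{\rm Lie}(X^{\rm t})=H^1(X,\mathcal O_X)$. We view
$$\kappa_\beta:=(1\otimes d\beta)(\kappa)\in H^1(X,\mathcal O_X)\otimes_K H^1(X,\mathcal O_X)$$
as a bilinear form on $N_X$.

**1.1. Deformations of skew homomorphisms.** If $\beta^{\rm t}=-\beta$ and $\beta$ lifts to the deformation, then $\kappa_\beta$ is skew-symmetric. In characteristic $2$ it need not be alternating. For instance, let $X$ be ordinary of dimension $g$ over $k$ and let $\beta$ be an isomorphism. In Serre–Tate coordinates [6], the deformation space of $(X,\beta)$ has the equations $q_{ij}q_{ji}=1$. Thus it is $\mu_2^g\times\widehat{\mathbf G}_m^{g(g-1)/2}$, which is not smooth.

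The PEL moduli schemes of type (D) have the same excess of tangent vectors at $2$. We will show directly that the excess vectors are not tangent to the closure of the Shimura variety.

**1.2. Previous works.**

**1.2.1.** At unramified primes, Grothendieck–Messing theory shows that the PEL moduli schemes are smooth, except in the case (D) at the prime $2$ (see [9, Sect. 5]).

**1.2.2.** Vasiu [17] treated this exception when $G_{\mathbf Z_2}$ is a split $\mathbf{GSO}_{2n}$ group scheme. He first proves part (a) of Theorem 1.4 below, using Fontaine's comparison theorem and the crystalline Dieudonné theory of finite group schemes. He then obtains part (b) from a version of Faltings' deformation theory, the density of the ordinary locus, Noot's results on ordinary points, a count of quasi-canonical lifts, and a lemma of Hironaka. In [18] he deduces that the normalization of the closure is smooth in the whole case (D).

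**1.2.3.** Kim and Madapusi Pera [7] extended Kisin's construction [8] to the prime $2$. They obtain the smoothness of the normalized closure for all Shimura varieties of Hodge type with hyperspecial level, using Breuil–Kisin modules and Lau's classification of $2$-divisible groups. Madapusi and Youcis [11] streamline Kisin's method by means of the stacks of apertures of Gardner–Madapusi. Xu [19] removes the normalization, using Kisin's theorem on CM lifts. The shorter note [20] embeds PEL moduli schemes in Siegel ones, but takes their smoothness from [9].

**1.3. The PEL situation.** We adopt the setting of [17, Subsect. 1.3]. Let $(W,\psi)$ be a symplectic $\mathbf Q$-space with a self-dual lattice $L$, and let $(G,\mathcal X)$ be a Shimura subpair of the Siegel pair of $(W,\psi)$. Put $L_{(2)}:=L\otimes\mathbf Z_{(2)}$, and let $G_{\mathbf Z_{(2)}}$ be the closure of $G$ in $\mathbf{GSp}(L_{(2)},\psi)$. The commutant $\mathcal B$ of $G_{\mathbf Z_{(2)}}$ in ${\rm End}(L_{(2)})$ has an involution $*$, given by $\psi(bx,x')=\psi(x,b^*x')$. The hypotheses are:

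**(i)** $\mathcal B\otimes W(\mathbf F)$ is a product of matrix algebras over $W(\mathbf F)$;

**(ii)** $\mathcal B[\frac12]$ is a simple algebra;

**(iii)** $G$ is the identity component of the centralizer of $\mathcal B$ in $\mathbf{GSp}(W,\psi)$;

**(iv)** $G_{\mathbf Z_{(2)}}$ is reductive;

**(v)** (the case (D)) $\mathcal B\otimes\mathbf R$ is a product of matrix algebras over the Hamilton quaternions, and $G^{\rm der}_{\mathbf C}\simeq\mathbf{SO}_{2n}^r$ with $n\ge2$ and $r\ge1$.

We will use the following classical description of the case (D), cf. [16, Sect. 2] and [9, Sects. 5 and 7].

**(D1)** The center $F$ of $\mathcal B[\frac12]$ is totally real of degree $r$ and is fixed by $*$. We have $\mathcal B\otimes\mathbf C\simeq M_s(\mathbf C)^r$ for some $s$, and on each factor $*$ is the adjoint involution of an alternating form.

**(D2)** The $G^{\rm der}_{\mathbf C}$-module $W\otimes\mathbf C$ consists of $s$ copies of the standard representation of each of the $r$ factors. In particular, $\dim W=2nrs$.

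**(D3)** The complex dimension of $\mathcal X$ is $d:=rn(n-1)/2$.

Let $v\mid2$ be a prime of the reflex field $E(G,\mathcal X)\subset\mathbf C$, with local ring $O_{(v)}$. It is unramified by (iv). We fix an embedding $O_{(v)}\hookrightarrow W(k)$; its image lies in $W(\mathbf F)$. We also fix an $O_{(v)}$-embedding $W(\mathbf F)\hookrightarrow\mathbf C$.

For odd $m\ge3$, let $\mathcal M_m$ be the moduli scheme over $O_{(v)}$ of principally polarized abelian schemes of relative dimension $\frac12\dim W$ with a level-$m$ symplectic similitude structure [14, Thm. 7.9]. The transition maps are finite étale. Let $\mathcal M:=\varprojlim\mathcal M_m$ and $H_2:=G_{\mathbf Z_{(2)}}(\mathbf Z_2)$. The canonical model ${\rm Sh}(G,\mathcal X)/H_2$ is a closed subscheme of the generic fibre of $\mathcal M$, and we write $\mathcal N$ for its schematic closure in $\mathcal M$.

A point $y\in\mathcal N_{W(k)}(k)$ gives a principally polarized abelian variety over $k$. Let $(M_y,\Phi_y,\lambda_{M_y})$ be its contravariant Dieudonné module with the polarization form. The dual $M_y^\vee$ carries the dual form, again written $\lambda_{M_y}$, and an action of $\mathcal B$ (see Subsection 4.1).

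**1.4. Main Theorem.** *Assume (i) to (v). Then:*

**(a)** *for each $y\in\mathcal N_{W(k)}(k)$ there is a $\mathcal B\otimes W(k)$-linear symplectic isomorphism*
$$(L_{(2)}\otimes W(k),\psi)\xrightarrow{\ \sim\ }(M_y^\vee,\lambda_{M_y});$$

**(b)** *$\mathcal N$ is a regular scheme, formally smooth over $O_{(v)}$.*

The Main Theorem of [17] is the case in which $G_{\mathbf Z_2}$ is a split $\mathbf{GSO}_{2n}$ group scheme, so that $r=1$. In view of Subsection 1.2, our contribution is the proof rather than the statement. Its main step is the following result on abelian schemes.

**1.4.1. Theorem.** *Let $Y$ be a noetherian scheme on which $2$ is a non-zero divisor, and let $A$ be a projective abelian scheme over $Y$. Let $\beta:A\to A^{\rm t}$ be a homomorphism with $\beta^{\rm t}=-\beta$. Assume that the Poincaré bundle has trivial pull back through $(\beta,1):A\to A^{\rm t}\times_YA$. Let $K$ be an algebraically closed field, and let $\kappa$ be the Kodaira–Spencer class of the pull back of $A$ through a morphism ${\rm Spec}\,K[\varepsilon]\to Y$. Then $\kappa_\beta$ is alternating.*

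**1.4.2. On the ideas and contents.** The proof has three steps.

**(i)** If $b\in\mathcal B$ satisfies $b^*=-b$, then the symmetric form $\psi(bx,x')$ on $L_{(2)}$ is even. By the Appell–Humbert theorem, this means that a certain line bundle is trivial. Such a condition passes at once from the complex points to all of $\mathcal N$.

**(ii)** Theorem 1.4.1 then bounds the dimensions of the tangent spaces of the fibres by $d$. This proves (b).

**(iii)** By (b), each point $y$ lifts to $W(k)$, and for such points (a) is easy. Thus we prove (a) and (b) in the order opposite to that of [17].

Several ingredients are borrowed. Lemmas 3.2 and 3.3, the embedding in Subsection 4.1, and the computation in Subsection 7.1 are versions of [17, Lem. 3.2, Prop. 3.4 (a), Subsubsect. 4.1.1, and Lem. 2.2.3]. We prove all of them here. Biextensions trivialized along the diagonal were studied by Breen [3]. The partial connections of Subsection 5.1 are familiar from universal vector extensions [12]. Subsection 5.5 is the usual argument for the injectivity of the Frobenius map from $H^1(X,\mathcal O_X)$ to $H^1_{dR}(X)$, cf. [15]. We know of no earlier appearance of Theorem 1.4.1.

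Sections 2 and 3 contain preliminaries, and Section 4 carries out step (i). Sections 5, 6, and 7 prove Theorems 1.4.1, 1.4 (b), and 1.4 (a), respectively.

## 2. Preliminaries on line bundles

**2.1. The two axes and the diagonal.** Let $(A,\beta)$ be as in Theorem 1.4.1, with $Y={\rm Spec}\,R$ local. Let $P$ be the pull back to $A\times_RA$ of the Poincaré bundle through $\beta\times1$. It is bimultiplicative, and
$$P|_{\{x\}\times A}=\beta(x),\qquad P|_{A\times\{y\}}=\beta^{\rm t}(y)=-\beta(y).\tag{1}$$
It has rigidifications $e_1$ along $A\times0$ and $e_2$ along $0\times A$. These agree on the zero section, which is the schematic intersection of the two axes. Hence, on a neighborhood of the zero section, $P$ has a generator $e$ that restricts to $e_1$ and $e_2$.

Let $\Delta$ be the diagonal. By hypothesis, $\Delta^*P$ has a global generator $t$, which we scale so that $t(0)=e(0,0)$. Near the zero section of $A$, whose ideal we call $I$, we write
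$$t=\varphi\cdot\Delta^*e,\qquad\varphi\in1+I.$$
The next lemma is the only place in the proof of Theorem 1.4.1 where we use that $2$ is a non-zero divisor.

**2.1.1. Lemma.** *We have $\varphi\in1+I^2$.*

*Proof:* By bimultiplicativity, $[-1]^*P\simeq P$, where $[-1]$ is the inversion of $A\times_RA$. Scale this isomorphism to be the identity on the zero section. As $H^0(A,\mathcal O_A)=R$, it then fixes $e_1$, $e_2$, and $t$.

Thus the function $[-1]^*e/e$ equals $1$ on both axes, so its differential vanishes along the zero section. It follows that $[-1]^*\varphi\equiv\varphi$ modulo $I^2$. But $[-1]$ acts as $-1$ on the free $R$-module $I/I^2$. Hence the class of $\varphi-1$ in $I/I^2$ is killed by $2$, and so it is zero. $\square$

**2.2. Operators.** Let $Z$ be a $K[\varepsilon]$-scheme and let $P$ be a line bundle on it. A bar denotes reduction modulo $\varepsilon$. By a *derivation* we mean a $K$-derivation $\partial:\mathcal O_Z\to\mathcal O_{\bar Z}$. The derivations with $\partial(\varepsilon)=0$ are the vector fields on $\bar Z$.

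An *operator with symbol $\partial$* is an additive map of sheaves $D:P\to\bar P$ such that
$$D(fp)=\partial(f)\bar p+\bar fD(p).$$
Operators can be added, and multiplied by functions on $\bar Z$. Those with symbol $0$ are the functions on $\bar Z$. Those with a given symbol form an $\mathcal O_{\bar Z}$-torsor, so they exist on every affine open subset. For a local generator $p$ of $P$, we abbreviate the function $D(p)/\bar p$ to $D(p)/p$.

We call $\partial$ *tangent* to a closed subscheme $Z'$ with ideal $J$ if $\partial(J)\subseteq J\mathcal O_{\bar Z}$. In that case $D$ induces an operator on $P|_{Z'}$.

## 3. Involutions and even forms

The order $\mathcal B_0:=\mathcal B\cap{\rm End}(L)$ is stable under $*$, and $\mathcal B=\mathcal B_0\otimes\mathbf Z_{(2)}$. Put
$$\mathcal B_0^-:=\{b\in\mathcal B_0\mid b^*=-b\}.$$
By 1.3 (i) and (D1), we have $\mathcal B\otimes W(\mathbf F)=\prod_{j=1}^r{\rm End}(S_j)$, with each $S_j$ free of rank $s$ and each factor stable under $*$. By the Skolem–Noether theorem over a local ring, on ${\rm End}(S_j)$ the involution $*$ is adjoint to a perfect bilinear form $a_j$ on $S_j$. This form is alternating by (D1).

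Let $C$ be a local $W(\mathbf F)$-algebra, and let $N$ be a left $\mathcal B\otimes C$-module that is finite free over $C$. Morita equivalence gives
$$N=\bigoplus_{j=1}^rS_j\otimes_{W(\mathbf F)}V_j,$$
with each $V_j$ free over $C$. We say that $N$ has *multiplicity $l$* if every $V_j$ has rank $l$. A $C$-bilinear form $\theta$ on $N$ is *compatible* if $\theta(bx,x')=\theta(x,b^*x')$ for all $b\in\mathcal B$.

**3.1. Lemma.** *A compatible form is uniquely an orthogonal sum $\theta=\bigoplus_ja_j\otimes\theta_j$, where $\theta_j$ is a bilinear form on $V_j$. For $z\in V_j$, the element $\theta_j(z,z)$ lies in the ideal of $C$ generated by the $\theta(bx,x)$ with $b\in\mathcal B_0^-$ and $x\in N$.*

*Proof:* The summands are orthogonal because $*$ fixes the central idempotents. For $z,z'\in V_j$ we can write $\theta(u\otimes z,u'\otimes z')=a_j(cu,u')$ for a unique $c\in{\rm End}(S_j)\otimes C$. Compatibility says that $c$ is central. So $c$ is a scalar, and we define $\theta_j(z,z'):=c$.

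Choose $u,u'\in S_j$ with $a_j(u,u')=1$, and let $b_j\in{\rm End}(S_j)$ be the map $w\mapsto a_j(u,w)u$. Then $b_j^*=-b_j$ and
$$\theta(b_j(u'\otimes z),u'\otimes z)=\theta_j(z,z).$$
As $W(\mathbf F)$ is flat over $\mathbf Z$, the element $b_j$ is a $W(\mathbf F)$-linear combination of elements of $\mathcal B_0^-$. The lemma follows. $\square$

**3.2. Lemma.** *For $b\in\mathcal B_0^-$ the form $\psi(bx,x')$ is symmetric, and $\psi(bx,x)\in2W(k)$ for all $x\in L_{(2)}\otimes W(k)$. In particular, $\psi(bx,x)\in2\mathbf Z_{(2)}$ for $x\in L_{(2)}$.*

*Proof:* We have $\psi(bx',x)=-\psi(x',bx)=\psi(bx,x')$. By 1.3 (iv), the derived group of $G_{W(k)}$ is a semisimple group scheme over a strictly henselian ring, so it has a split maximal torus $T$ (see [5, Exp. XIX and XXII]). This torus fixes the form $\psi(bx,x')$.

The module $L_{(2)}\otimes W(k)$ is the direct sum of its weight spaces for $T$, and by (D2) no weight is zero. Hence $\psi(bx,x)=0$ for each weight vector $x$. For a sum of weight vectors only the cross terms remain, and by symmetry they occur in equal pairs. $\square$

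**3.3. Lemma.** *Let $\theta$ be a perfect symmetric form on a free $W(k)$-module $V$ of even rank. If $\theta(z,z)\in2W(k)$ for all $z\in V$, then $(V,\theta)$ is an orthogonal sum of hyperbolic planes.*

*Proof:* We may assume $V\ne0$. Put $Q(z):=\frac12\theta(z,z)$. As $k$ is algebraically closed, $Q$ has a non-trivial zero in $V/2V$. This is a smooth point of $Q=0$, because the differential of $Q$ at $z$ is $\theta(z,\cdot)$. By Hensel's lemma it lifts to a zero $z\in V\setminus2V$.

Choose $z'$ with $\theta(z,z')=1$. Then $z$ and $z'-Q(z')z$ span a hyperbolic plane. We conclude by induction, applied to its orthogonal complement. $\square$

## 4. Finite levels: notations and basic properties

**4.1. The schemes $\mathcal N_m$.** Let $\mathcal H_m\to\mathcal M_m$ parametrize the actions of $\mathcal B_0$ on the universal polarized abelian scheme $(A,\lambda)$ that satisfy $\lambda\circ b^*=b^{\rm t}\circ\lambda$. It is standard that $\mathcal H_m$ is a scheme, finite over $\mathcal M_m$ (see [9, Sect. 5] or [10, Subsect. 1.3.3]). It is unramified over $\mathcal M_m$, by the rigidity of homomorphisms of abelian schemes.

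In $\varprojlim\mathcal H_m=\mathcal H_3\times_{\mathcal M_3}\mathcal M$, let $\mathcal H'$ be the closed subscheme on which all the level structures are $\mathcal B_0$-linear. An endomorphism of an abelian scheme is determined by its action on the torsion of odd order. So $\mathcal H'\to\mathcal M$ is a finite monomorphism, that is, a closed embedding (cf. [20]).

The complex points of $\mathcal N$ are given by pairs $(h,g)\in\mathcal X\times G(\mathbf A_f^{(2)})$, where $\mathbf A_f^{(2)}$ is the ring of finite adèles away from $2$ (see [4, Sect. 4] and [13, Prop. 4.11]). The abelian variety at such a point is
$$(W\otimes\mathbf R)/L_g,\qquad L_g:=W\cap g(L\otimes\widehat{\mathbf Z}),\qquad L_g\otimes\mathbf Z_{(2)}=L_{(2)}.\tag{2}$$
Its complex structure is given by $h$, its Riemann form lies in $\mathbf Z_{(2)}^\times\psi$, and its level structures are induced by $g$. Since $\mathcal B_0$ commutes with $h$ and $g$, these points lie in $\mathcal H'$. They are dense in the reduced scheme $\mathcal N$, so $\mathcal N\subseteq\mathcal H'$. This defines the action of $\mathcal B$ on each $M_y^\vee$.

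Let $\mathcal N_m$ be the schematic image of $\mathcal N$ in $\mathcal H_m$, so that $\mathcal N=\varprojlim\mathcal N_m$. Each $\mathcal N_m$ is reduced, is flat and of finite type over $O_{(v)}$, and is unramified over $\mathcal M_m$. It carries a principally polarized abelian scheme $(\mathcal A,\lambda)$ with an action of $\mathcal B_0$.

The morphism $\mathcal N\to\mathcal N_m$ is integral and dominant, hence surjective. So all complex points of $\mathcal N_m$ have the form (2), and by (D3) its generic fibre has pure dimension $d$. By flatness, its special fibre also has pure dimension $d$.

**4.2. Lemma.** *Let $K$ be an algebraically closed field over $W(\mathbf F)$, and let $X$ be the fibre of $\mathcal A$ at a point of $\mathcal N_m(K)$. Then the $\mathcal B\otimes K$-modules ${\rm Lie}(X)$ and $N_X$ have multiplicity $n$.*

*Proof:* The central idempotents of $\mathcal B\otimes W(\mathbf F)$ split ${\rm Lie}(\mathcal A)$ into $r$ vector bundles over $\mathcal N_{m,W(\mathbf F)}$. By flatness, their ranks can be computed at complex points. There the summands are the spaces $W\otimes_{F,\tau}\mathbf R$ for $\tau:F\hookrightarrow\mathbf R$, each of complex dimension $ns$. This settles the case of ${\rm Lie}(X)$.

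The isomorphism $d\lambda:{\rm Lie}(X)\to H^1(X,\mathcal O_X)$ commutes with the central idempotents, as $*$ fixes them. This settles the case of $N_X$. $\square$

**4.3. Proposition.** *For $b\in\mathcal B_0^-$, the homomorphism $\beta:=\lambda\circ b:\mathcal A\to\mathcal A^{\rm t}$ satisfies the hypotheses of Theorem 1.4.1 over $Y=\mathcal N_m$.*

*Proof:* Flatness shows that $2$ is a non-zero divisor on $\mathcal N_m$. Moreover $\beta^{\rm t}=b^{\rm t}\circ\lambda=\lambda\circ b^*=-\beta$. It remains to trivialize the pull back $\mathcal L$ of the Poincaré bundle through $(\beta,1)$.

Let $X$ be a complex fibre, as in (2). Let $\langle\ ,\ \rangle$ be the duality between $H_1(X^{\rm t},\mathbf Z)$ and $H_1(X,\mathbf Z)=L_g$. By [2, proof of Thm. 2.5.1], the Appell–Humbert data of the Poincaré bundle are given by the alternating form and the semicharacter
$$((l,x),(l',x'))\mapsto\pm(\langle l,x'\rangle-\langle l',x\rangle),\qquad(l,x)\mapsto(-1)^{\langle l,x\rangle}.$$
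We have $\langle\beta x,x'\rangle=c\,\psi(bx,x')$ for some $c\in\mathbf Z_{(2)}^\times$. By Lemma 3.2, this integral form is symmetric and even. Thus both data become trivial after pull back through $(\beta,1)$, and so $\mathcal L|_X$ is trivial [2, Thm. 2.2.3].

The Picard scheme of $\mathcal A/\mathcal N_m$ is separated, and the complex points are dense in the reduced scheme $\mathcal N_m$. Hence $\mathcal L$ defines the zero section of the Picard scheme. As $\mathcal L$ is trivial along the zero section of $\mathcal A$, it is trivial. $\square$

## 5. Proof of Theorem 1.4.1

We apply Subsection 2.1 to the local ring of $Y$ through which ${\rm Spec}\,K[\varepsilon]\to Y$ factors. Then we pull back $A$, $P$, $e_1$, $e_2$, $e$, $t$, $I$, and $\varphi$ to $K[\varepsilon]$, keeping the notations. We still have $\varphi\in1+I^2$. Let $X:=\bar A$, and write $(x,y)$ for a variable point of $X\times X$.

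The plan is to differentiate $t$ in the direction of $\varepsilon$. In characteristic $2$, the resulting local functions will be squares, and their square roots will show that the diagonal of $\kappa_\beta$ vanishes.

**5.1. Part I: notations.** Choose a finite affine open cover $(U_i)$ of $X$, with $0\in U_0$. Let $(C^\bullet,\delta)$ be its Čech complex with values in $\mathcal O_X$, and let $B^1\subseteq Z^1\subseteq C^1$ be the coboundaries and the cocycles. Fix a decomposition of $K$-vector spaces
$$Z^1=H\oplus B^1,$$
and identify $H$ with $H^1(X,\mathcal O_X)$. Let $(v_\nu)$ be a basis of ${\rm Lie}(X)$, viewed as invariant vector fields. Define cocycles $\eta^\nu,\xi^\nu\in H$ by
$$\kappa=\sum_\nu\eta^\nu\otimes v_\nu,\qquad\xi^\nu:=d\beta(v_\nu).$$
Thus $\kappa_\beta=\sum_\nu\eta^\nu\otimes\xi^\nu$.

As $A$ is smooth over $K[\varepsilon]$, it has derivations $\partial_i$ over $U_i$ with $\partial_i(\varepsilon)=1$. By the definition of the Kodaira–Spencer class, we can choose them so that
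$$\partial_{i'}-\partial_i=\sum_\nu\eta^\nu_{ii'}v_\nu.\tag{3}$$
After adding one invariant vector field to all the $\partial_i$, we can assume that $\partial_0$ is tangent to the zero section.

The operators on $\bar P$ with symbol $(v_\nu,0)$ form an $\mathcal O_{X\times X}$-torsor. Its class is the first order variation of $\bar P$ under translation along $(v_\nu,0)$, since both are computed by the logarithmic derivatives of the transition functions of $\bar P$. By bimultiplicativity and (1), this class is $\xi^\nu(y)$. Likewise, the class for the symbol $(0,v_\nu)$ is $-\xi^\nu(x)$. (Other sign conventions only replace $\kappa_\beta$ by $-\kappa_\beta$.)

Hence there are operators $\nabla^\nu_j$ over $X\times U_j$ with symbol $(v_\nu,0)$, and operators $\widetilde\nabla^\nu_i$ over $U_i\times X$ with symbol $(0,v_\nu)$, such that
$$\nabla^\nu_{j'}-\nabla^\nu_j=\xi^\nu_{jj'}(y),\qquad\widetilde\nabla^\nu_{i'}-\widetilde\nabla^\nu_i=-\xi^\nu_{ii'}(x).\tag{4}$$
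The functions $\nabla_0^\nu(e_1)/e_1$ and $\widetilde\nabla_0^\nu(e_2)/e_2$ are regular on all of $X$, hence constant. Subtracting these constants from the two families of operators, we can assume that
$$\nabla^\nu_0(e_1)=0,\qquad\widetilde\nabla^\nu_0(e_2)=0.\tag{5}$$

**5.2. Part II: skew-symmetry.** Since $\partial_i(\varepsilon)=\partial_j(\varepsilon)$, the rule $f\otimes f'\mapsto\partial_i(f)\otimes\bar f'+\bar f\otimes\partial_j(f')$ defines a derivation $(\partial_i,\partial_j)$ of $A\times_{K[\varepsilon]}A$ over $U_i\times U_j$. Choose an operator $D_{ij}$ on $P$ with this symbol. By (3), the operators
$$u_{ii',j}:=D_{i'j}-D_{ij}-\sum_\nu\eta^\nu_{ii'}(x)\nabla^\nu_j,$$
$$w_{i,jj'}:=D_{ij'}-D_{ij}-\sum_\nu\eta^\nu_{jj'}(y)\widetilde\nabla^\nu_i$$
have symbol $0$, so they are functions. They define elements $u\in Z^1\otimes C^0$ and $w\in C^0\otimes Z^1$.

The terms involving the $D_{ij}$ cancel in the following difference, and (4) gives
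$$(\delta\otimes1)w-(1\otimes\delta)u=\sum_\nu(\xi^\nu\otimes\eta^\nu+\eta^\nu\otimes\xi^\nu).\tag{6}$$
The left side lies in $B^1\otimes Z^1+Z^1\otimes B^1$, and the right side lies in $H\otimes H$. Therefore both sides vanish.

The vanishing of the right side says that $\kappa_\beta$ is skew-symmetric. This proves the theorem if ${\rm char}\,K\ne2$. From now on we assume that ${\rm char}\,K=2$.

**5.3. Part III: restriction to the axes.** The vanishing of the left side of (6) says that $u+w$ is a $1$-cocycle of the complex $C^\bullet\otimes C^\bullet$. By the Künneth formula, it is cohomologous to $\alpha\otimes1+1\otimes\alpha'$ for some $\alpha,\alpha'\in H$. Adding an element of $C^0\otimes C^0$ to the family $(D_{ij})$ changes $u+w$ by the coboundary of that element. So we can assume that $u=\alpha\otimes1$ and $w=1\otimes\alpha'$.

The symbols of the $D_{i0}$ are tangent to $A\times0$. Applying $u_{ii',0}$ to $e_1$ and using (5), we get
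$$\alpha_{ii'}=D_{i'0}(e_1)/e_1-D_{i0}(e_1)/e_1.$$
Thus $\alpha\in H\cap B^1=0$. The functions $D_{i0}(e_1)/e_1$ therefore glue to a regular function on $X$, which is constant. The same argument applies to $\alpha'$ and the other axis.

We conclude that $u=w=0$ and that $D_{00}(e)/e$ is constant on each axis. In particular,
$$d\big(D_{00}(e)/e\big)\ \text{ vanishes at }(0,0).\tag{7}$$

**5.4. Part IV: restriction to the diagonal.** An operator $D$ whose symbol has the form $(\partial,\partial)$ restricts to the diagonal. Near the origin, it satisfies
$$D(t)/t=\Delta^*\big(D(e)/e\big)+\partial(\varphi)/\bar\varphi.\tag{8}$$

First take $D=\nabla_i^\nu+\widetilde\nabla_i^\nu$. By (4), the functions $D(t)/t$ on the $U_i$ glue, so they equal one constant. We compute this constant at the origin, with $i=0$. The first term of (8) vanishes there by (5), and the second because $\varphi\in1+I^2$. Hence, for all $i$ and $\nu$,
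$$(\nabla_i^\nu+\widetilde\nabla_i^\nu)(t)=0.\tag{9}$$

Next take $D=D_{ii}$, and put
$$f_i:=D_{ii}(t)/t\in\mathcal O_X(U_i).$$
Since $\partial_0(I)\subseteq\bar I$, we have $\partial_0(\varphi)\in\partial_0(I^2)\subseteq\bar I^2$. So (7) and (8) show that
$$df_0\ \text{ vanishes at }0.\tag{10}$$
The equations $u_{ii',i}=0$ and $w_{i',ii'}=0$ add up to
$$D_{i'i'}-D_{ii}=\sum_\nu\big(\eta^\nu_{ii'}(x)\nabla^\nu_i+\eta^\nu_{ii'}(y)\widetilde\nabla^\nu_{i'}\big).$$
Apply this to a local section of $P$ that extends $t$, and restrict to the diagonal. Using (4) and (9), we obtain
$$f_{i'}-f_i=-\sum_\nu\eta^\nu_{ii'}\,\xi^\nu_{ii'}.\tag{11}$$

**5.5. Part V: taking a square root.** Let $(z^p)$ be a basis of $H$, and write $\kappa_\beta=\sum_{p,q}c_{pq}\,z^p\otimes z^q$. By Subsection 5.2 we have $c_{pq}=c_{qp}$. It remains to show that every $c_{pp}$ is zero.

Put $\zeta:=\sum_p\sqrt{c_{pp}}\,z^p\in H$. In characteristic $2$, formula (11) reads
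$$f_{i'}-f_i=\sum_{p,q}c_{pq}\,z^p_{ii'}z^q_{ii'}=(\zeta_{ii'})^2.$$
Thus the $df_i$ glue to a global $1$-form on the abelian variety $X$. This form is invariant and it vanishes at the origin by (10), so it is zero.

As $U_i$ is smooth over the perfect field $K$, it follows that $f_i=g_i^2$ for some $g_i\in\mathcal O_X(U_i)$. As $X$ is reduced, we get $\zeta_{ii'}=g_{i'}-g_i$. Hence $\zeta\in H\cap B^1=0$, and all the $c_{pp}$ vanish. This proves Theorem 1.4.1. $\square$

## 6. Proof of Theorem 1.4 (b)

**6.1. Proposition.** *The $O_{(v)}$-scheme $\mathcal N_m$ is smooth of relative dimension $d$.*

*Proof:* By Subsection 4.1, $\mathcal N_m$ is flat and of finite type, with fibres of pure dimension $d$. So it suffices to show, for $K\in\{\mathbf F,\mathbf C\}$, that the tangent space of $\mathcal N_{m,K}$ at each $K$-point has dimension at most $d$. Let $X$ be the abelian variety at such a point.

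The map that sends a tangent vector to its Kodaira–Spencer class $\kappa$ is linear. It is injective, because $\mathcal N_m\to\mathcal M_m$ is unramified and because polarizations and level structures lift in at most one way. As $d\lambda$ is an isomorphism, the tangent vector is determined by the bilinear form
$$\theta:=\kappa_\lambda,\qquad\theta(x,x')=\langle d\lambda(\kappa(x)),x'\rangle\quad(x,x'\in N_X).$$

The action of $\mathcal B_0$ lifts to the deformation. By the functoriality of the Kodaira–Spencer class, the map $\kappa:N_X\to{\rm Lie}(X)$ is therefore $\mathcal B_0$-linear. Together with $\lambda\circ b=(b^*)^{\rm t}\circ\lambda$, this gives
$$\theta(bx,x')=\kappa_{\lambda\circ b}(x,x')=\theta(x,b^*x')\qquad(b\in\mathcal B_0).$$
So $\theta$ is compatible. Moreover, Proposition 4.3 and Theorem 1.4.1 show that $\theta(bx,x)=0$ for all $b\in\mathcal B_0^-$ and $x\in N_X$.

By Lemmas 3.1 and 4.2, we have $\theta=\bigoplus_{j=1}^ra_j\otimes\theta_j$, where each $\theta_j$ is an *alternating* form on a fixed vector space of dimension $n$. Such forms $\theta$ make up a vector space of dimension $rn(n-1)/2=d$. $\square$

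**6.2. End of the proof of Theorem 1.4 (b).** If $3\mid m$, then $\mathcal N_m$ is a closed subscheme of the finite étale cover $\mathcal N_3\times_{\mathcal M_3}\mathcal M_m$ of $\mathcal N_3$. Both schemes are smooth of relative dimension $d$, so this closed embedding is also open. Thus $\mathcal N$ is a projective limit of finite étale $\mathcal N_3$-schemes.

In particular, $\mathcal N$ is formally étale over $\mathcal N_3$, and hence formally smooth over $O_{(v)}$. Each local ring of $\mathcal N$ has the same strict henselization as a local ring of the regular scheme $\mathcal N_3$. By faithfully flat descent, it is noetherian and regular. $\square$

## 7. Proof of Theorem 1.4 (a)

Fix $y\in\mathcal N_{W(k)}(k)$, and write $(M,\Phi,\lambda_M)$ for $(M_y,\Phi_y,\lambda_{M_y})$. The ring $\mathcal B_0$ acts on $M$ on the right and commutes with $\Phi$. We have $2M\subseteq\Phi(M)$ and
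$$\lambda_M(xb,x')=\lambda_M(x,x'b^*),\qquad\lambda_M(\Phi x,\Phi x')=2\sigma(\lambda_M(x,x')).$$

By Proposition 6.1, the image of $y$ in $\mathcal N_3$ lifts to a $W(k)$-valued point. Let $\tilde A$ be the resulting abelian scheme over $W(k)$. The de Rham–crystalline comparison identifies $M$ with $H^1_{dR}(\tilde A/W(k))$. The Hodge filtration ${\rm Fil}^1\subset M$ is stable under $\mathcal B_0$, is isotropic for $\lambda_M$, and reduces modulo $2$ to the kernel of $\Phi$ on $M/2M$. For these standard properties, see [1, Sects. 2.5 and 5.1] and [15, Sect. 5].

**7.1. Lemma.** *For $b\in\mathcal B_0^-$ and $x\in M^\vee$, we have $\lambda_M(bx,x)\in2W(k)$.*

*Proof:* The isomorphism $M\simeq M^\vee$ defined by $\lambda_M$ respects the forms up to sign, and it turns the action of $b$ into that of $b^*=-b$. So it suffices to show that the symmetric form $q(z,z'):=\lambda_M(zb,z')$ on $M$ is even.

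Let $z\in M$. Then $2z=\Phi(z')$ for some $z'\in M$. As $\Phi(z')\equiv0$ modulo $2$, we can write $z'=u+2w$ with $u\in{\rm Fil}^1$ and $w\in M$. Since $q(u,u)=0$, we get
$$4q(z,z)=2\sigma\big(q(u+2w,u+2w)\big)=8\sigma\big(q(u,w)+q(w,w)\big).$$
Hence $q(z,z)\in2W(k)$. $\square$

**7.2. End of the proof of Theorem 1.4 (a).** Let $X$ be the special fibre of $\tilde A$. The dual of the Hodge sequence is
$$0\to N_X\to M^\vee/2M^\vee\to{\rm Lie}(X)\to0,$$
so $M^\vee$ has multiplicity $2n$ by Lemma 4.2. The module $L_{(2)}\otimes W(k)$ also has multiplicity $2n$, because $\dim_FW=2ns$.

We apply Lemma 3.1, with $C=W(k)$, to $(L_{(2)}\otimes W(k),\psi)$ and to $(M^\vee,\lambda_M)$. In both cases the forms $\theta_j$ are perfect. They are symmetric, because the given form and the $a_j$ are alternating. They are even, by Lemma 3.2 in the first case and by Lemma 7.1 in the second.

By Lemma 3.3, each $(V_j,\theta_j)$ is an orthogonal sum of $n$ hyperbolic planes. Choose, for every $j$, an isometry between the two resulting spaces, and tensor it with the identity of $S_j$. The direct sum of these maps is the required $\mathcal B\otimes W(k)$-linear symplectic isomorphism. $\square$
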